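\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,a4wide}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\osc}{osc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\title{Existence, Uniqueness and Gradient Blow-up for Nash Systems with Stable Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

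\begin{abstract}
We ask how fast the Hamiltonians of a non-zero-sum stochastic differential game may grow if its Nash system is to have a global solution with bounded gradient. The noise is a symmetric $\alpha$-stable process with $1<\alpha<2$.

We prove existence and uniqueness for convex Hamiltonians of growth $|p|^\alpha$, for any number of players and without smallness or coercivity assumptions. This is the pure jump counterpart of the theorem of Bensoussan and Frehse on games with Brownian noise. The statement is false for every larger exponent.

For isotropic noise and Hamiltonians comparable to a regular growth function $h(|p|)$, global solvability for all data is equivalent to $\int^\infty h(p)^{-1/\alpha}dp=\infty$. For scalar equations, this integral test is the exact Bernstein--Nagumo condition of the fractional Laplacian.
\end{abstract}

\noindent\textit{Keywords:} Nash systems; stable processes; natural growth; Liouville theorem; Bernstein--Nagumo condition; gradient blow-up

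\section{Introduction}

This paper is about global solutions $u=(u^1,\dots,u^N)$ of systems of the form
\begin{equation}\label{system}
\partial_tu^i+\cL u^i+F^i(t,x,u,Du)=0\quad\text{on }[0,T)\times\R^d,\qquad u^i(T,\cdot)=g^i,
\end{equation}
where $\cL$ generates a symmetric $\alpha$-stable process $S$ and $1<\alpha<2$. Our main example is the Nash system of a game in which $N$ players control the drift of a state driven by $S$. In that case
\begin{equation}\label{nash}
F^i(t,x,p)=-H^i(t,x,p_i)-\sum_{j\ne i}D_pH^j(t,x,p_j)\cdot p_i+f^i(t,x),
\end{equation}
with Hamiltonians $H^i$ that are convex in the last variable. The maximum principle bounds $u$. The difficulty is to bound $Du$, which determines the equilibrium controls.

For Brownian noise, Bensoussan and Frehse \cite{BF00,BF02} obtained such bounds for Hamiltonians of quadratic growth. Xing and \v Zitkovi\'c \cite{XZ} extended their theory to a large class of systems of backward SDEs. In these works the chain rule, applied to a convex function of $u$, produces a term of size $|Du|^2$ that absorbs the nonlinearity. For stable noise the natural growth is $|p|^\alpha$. Smaller exponents can be handled by interpolation, but at the exponent $\alpha$ the Brownian methods break down. The chain rule now produces an integral of differences, which does not control $Du$, and no Girsanov transformation removes the drift.

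Scalar nonlocal equations are better understood. Droniou and Imbert \cite{DI} and Jakobsen and Rutkowski \cite{JR2} construct smooth solutions under assumptions on the dependence of $F$ on $(x,u)$. Barles, Chasseigne, Ciomaga and Imbert \cite{BCCI} prove Lipschitz estimates for terms $c(x)|Du|^\gamma$, with $\gamma\le\alpha$ if $c$ is bounded and $\gamma\le\alpha+\tau$ if $c$ is $\tau$-H\"older. Silvestre \cite{Sil} treats the case $\alpha=1$, and coercive Hamiltonians are studied in \cite{BLT,CLLT}. Mean field games with stable noise have also been solved \cite{EJ,JR1}. We know of no result for the $N$-player system \eqref{nash} at the natural growth.

\smallskip
Theorem \ref{thmBF} provides such a result. If
\[
|H^i(t,x,p)|\le K(1+|p|^\alpha),
\]
then the Nash system has a unique global solution with bounded gradient. The Hamiltonians may be degenerate, and $S$ may be any non-degenerate symmetric stable process. In particular, each player may control a private state driven by an independent noise. The proof rests on a Liouville theorem, which we establish by induction over the players.

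\smallskip
Theorem \ref{thmNag} goes beyond the natural growth. For scalar second order equations with $|F|\le h(|p|)$, the classical condition for gradient bounds is that of Bernstein and Nagumo, $\int^\infty p\,h(p)^{-1}dp=\infty$; see \cite{Nag,Kru,Ter}, and \cite{AF} for interior blow-up in its absence. We show that for the fractional Laplacian the right condition is
\begin{equation}\label{nagumo}
\int_1^\infty\frac{dp}{h(p)^{1/\alpha}}=\infty .
\end{equation}
It admits $h(p)=(p\log p)^\alpha$, which the formal analogue $\int^\infty p^{\alpha-1}h(p)^{-1}dp=\infty$ would exclude. The theorem covers scalar equations, and also Nash systems whose Hamiltonians are all comparable to $h$. Logarithmic gains over scaling are known for other nonlocal equations, for instance active scalars \cite{DKSV}.

\smallskip
Theorem \ref{thmBlow} shows that neither the exponent $\alpha$ nor condition \eqref{nagumo} can be improved. When \eqref{nagumo} fails, we construct a two-player game whose equilibrium controls explode in finite time. For every $\alpha\in(1,2)$ this happens with uniformly convex Hamiltonians of quadratic growth.

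\bigskip
Section \ref{sec2} fixes the notation and collects the linear tools. Sections \ref{sec3} and \ref{sec4} are devoted to the two existence theorems. The counterexample and the resulting equivalences are in Section \ref{sec5}. Appendix \ref{app} contains the proofs of three standard lemmas.

\section{Setting and preliminaries}\label{sec2}

\subsection{The stable process}
Fix $\alpha\in(1,2)$ and let $q=\alpha/(\alpha-1)>2$ be the conjugate exponent. Let $S$ be the symmetric pure jump L\'evy process in $\R^d$ with L\'evy measure
\[
\nu(A)=\int_{|\vartheta|=1}\int_0^\infty 1_A(r\vartheta)\,r^{-1-\alpha}\,dr\,\mu(d\vartheta).
\]
Here $\mu$ is a finite symmetric measure whose support spans $\R^d$. Thus $\supp\nu$ contains $d$ linearly independent lines. The generator of $S$ is
\[
\cL\phi(x)=\int\big(\phi(x+w)-\phi(x)-D\phi(x)\cdot w\big)\,\nu(dw),
\]
and $(P_t)$ is its semigroup. We call $S$ \emph{isotropic} if $\nu(dw)=c|w|^{-d-\alpha}dw$. Then $\cL$ is a multiple of $-(-\Delta)^{\alpha/2}$. We use the following facts, see \cite{SSW} and \cite{Sato}.
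\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} $S_t$ has a smooth density $k_t$, and $\|D^jk_t\|_{L^1}\le Ct^{-j/\alpha}$ for $j=1,2$.
\item\label{S2} $\PP(|S_t|>R)\le CtR^{-\alpha}$. If $\phi$ is bounded, continuous and zero near the origin, then $t^{-1}\E\phi(S_t)\to\int\phi\,d\nu$ as $t\downarrow0$.
\end{enumerate}

\subsection{Notation}
\begin{itemize}
\item $\|\cdot\|$ is the supremum norm, $D$ is the spatial gradient, and $\jb{x}=(1+|x|^2)^{1/2}$.
\item $\cC^1$ is the Banach space of functions that are bounded and uniformly continuous together with their gradient.
\item For $X=(t,x)$ we put $Q_r(X)=[t,t+r^\alpha]\times\overline B_r(x)$. If $Y\in Q_r(X)$, then $Q_{r'}(Y)\subset Q_{r+r'}(X)$.
\item $\cA=\partial_t+\cL$. For bounded continuous $v$ and bounded Borel $G$, the equation $\cA v+G=0$ means
\begin{equation}\label{duhamel}
v(t)=P_{s-t}v(s)+\int_t^sP_{r-t}G(r)\,dr\qquad\text{for all }t\le s.
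\end{equation}
By mollification, this is equivalent to the equation in the sense of distributions. In every inequality for $\cA v$ it is understood that $\cA v$ is a bounded function.
\item A \emph{solution} of \eqref{system} on $[t_0,T]$ is a function $u\in C([t_0,T];\cC^1)$ that satisfies \eqref{system} in this sense.
\item $a\approx b$ means that $a/b$ lies between two positive constants.
\end{itemize}
Throughout the paper we assume:
\begin{enumerate}[label=(F)]
\item\label{F} $g\in\cC^1$, and $F:[0,T]\times\R^d\times\R^N\times(\R^d)^N\to\R^N$ is continuous. On each set $\{|y|+|p|\le R\}$ it is bounded and Lipschitz in $(y,p)$, uniformly in $(t,x)$.
\end{enumerate}

\subsection{Regularity, comparison and cut-off}

\begin{lemma}\label{reg}
Let $X=(t,x)$, and let $v$ and $\cA v$ be bounded on $[t,t+(2r)^\alpha]\times\R^d$. Suppose that $|v|\le B$ on this slab and that $|Dv|+|\cA v|\le B$ on $Q_{2r}(X)$. Let $\varphi\in C_c^\infty(B_{2r}(x))$. Then $\cA(\varphi v)$ is bounded on the slab, and $\varphi v$ and $D(\varphi v)$ are H\"older continuous on $[t,t+r^\alpha]\times\R^d$. The bounds depend only on $B,r,\varphi(x+\cdot)$ and $\nu$.
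\end{lemma}

\begin{lemma}\label{touch}
Let $\cA v+G\ge0$ on $[t_0,t_1]\times\R^d$, with $G$ bounded.
\begin{enumerate}[label=(\roman*)]
\item Let $\phi$ be Lipschitz and $\theta\in C^1$. Suppose that $\Phi=v-\phi(x)-\theta(t)$ attains its maximum at a point $(t,x)$ with $t<t_1$, that $G$ is continuous at $(t,x)$, and that $\phi$ is $C^2$ near $x$. Then
\[
0\le\int\big(\Phi(t,x)-\Phi(t,x+w)\big)\,\nu(dw)\le\theta'(t)+\cL\phi(x)+G(t,x).
\]
\item If $Dv$ is continuous and $G=K+B|Dv|$ with constants $K,B\ge0$, then $\sup v(t_0,\cdot)\le\sup v(t_1,\cdot)+K(t_1-t_0)$.
\end{enumerate}
\end{lemma}

The next lemma is the usual cut-off argument for locally Lipschitz nonlinearities; compare \cite{CN,GS} for backward SDEs.

\begin{lemma}\label{cut}
On each interval $[t_0,T]$ the system \eqref{system} has at most one solution. Suppose there is an $R$ such that $\|u(t)\|_{\cC^1}\le R$ for all $t_0\in[0,T]$, all solutions $u$ on $[t_0,T]$ and all $t\in[t_0,T]$. Then there is a solution on $[0,T]$.
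\end{lemma}

\subsection{Nash systems}
By a \emph{Nash system} we mean \eqref{system} with $F$ given by \eqref{nash}, where the $f^i$ are bounded, the $H^i$ are convex and differentiable in $p$, and \ref{F} holds. We can then write
\begin{equation}\label{bl}
F^i=b\cdot p_i+\ell^i+f^i,\qquad b=-\sum_jD_pH^j(p_j),\qquad \ell^i=p_i\cdot D_pH^i(p_i)-H^i(p_i).
\end{equation}
Convexity gives
\begin{equation}\label{ell}
\ell^i=\sup_{\xi}\big(\xi\cdot D_pH^i(p_i)-H^i(\xi)\big)\qquad\text{and}\qquad \ell^i\le H^i(2p_i)-2H^i(p_i).
\end{equation}

In the underlying game the state obeys $dX_t=\sum_j\beta^j_t\,dt+dS_t$. Player $i$ chooses $\beta^i$ so as to minimise
\[
\E\Big[\int_0^T\big(L^i(t,X_t,\beta^i_t)+f^i(t,X_t)\big)dt+g^i(X_T)\Big],\qquad L^i(t,x,\beta)=\sup_p\big(-\beta\cdot p-H^i(t,x,p)\big).
\]
The value $L^i=+\infty$ encodes constraints, for example that a player acts only on her own coordinates. If $u$ is a solution, the feedbacks $\beta^j=-D_pH^j(t,x,Du^j)$ are bounded and continuous, so the state equation has a weak solution. Suppose that the other players use these feedbacks. It\^o's formula for mollifications of $u^i$ shows that every integrable control costs player $i$ at least $u^i(0,X_0)$, with equality for her feedback. A solution therefore yields a Markovian Nash equilibrium.

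\section{Existence result and bounds under natural growth}\label{sec3}

\begin{assumption}\label{assBF}
There are a constant $K>0$ and Borel functions $b,\ell^i,f^i$ of $(t,x,y,p)$ such that $F^i=b\cdot p_i+\ell^i+f^i$ for all $i$, and:
\begin{enumerate}[label=(A\arabic*)]
\item \underline{natural growth:} $0\le\ell^i\le K(1+|p_i|^\alpha)$ and $|f^i|\le K$;
\item \underline{the costs dominate the drift:} $|b|^q\le K\sum_j\ell^j$.
\end{enumerate}
\end{assumption}

\begin{rem}\label{remBF}
Every Nash system with $|H^i|\le K(1+|p|^\alpha)$ satisfies Assumption \ref{assBF}. Indeed, \eqref{ell} gives $c|D_pH^i(p_i)|^q\le\ell^i+K\le C(1+|p_i|^\alpha)$. It remains to replace $(\ell^i,f^i)$ in \eqref{bl} by $(\ell^i+K,f^i-K)$ and to enlarge the constant.
\end{rem}

\begin{thm}\label{thmBF}
Under Assumption \ref{assBF}, the system \eqref{system} has a unique solution $u$ on $[0,T]$. It satisfies
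\[
|u^i|\le M:=\|g\|+2KT\qquad\text{and}\qquad|Du|\le C,
\]
where $C$ depends only on $\nu,N,K,T,\|g\|$ and $\|Dg\|$.
\end{thm}

We prove the gradient bound by a blow-up argument. Let $\cS$ be the class of continuous functions $u:[0,\infty)\times\R^d\to[-M,M]^N$ with bounded continuous gradient for which there are Borel functions $b,\ell^i$ of $(t,x)$ with
\begin{equation}\label{classS}
\cA u^i+b\cdot Du^i+\ell^i=0,\qquad0\le\ell^i\le K|Du^i|^\alpha,\qquad|b|^q\le K\sum_j\ell^j.
\end{equation}
This class is invariant under the \emph{rescalings} $u\mapsto u(t_0+r^\alpha t,x_0+rx)$, where $t_0\ge0$ and $r>0$. Its members satisfy
\begin{equation}\label{lin}
|\cA u^i|\le C|Du|^{\alpha-1}|Du^i|,\qquad C=C(K,N,\alpha),
\end{equation}
and they are uniformly continuous by Lemma \ref{reg}.

\begin{lemma}\label{comp}
Let $R_n\to\infty$ and $\eps_n\to0$. Let $u_n:[0,R_n^\alpha]\times\R^d\to[-M,M]^N$ have bounded continuous gradients and satisfy
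\[
|\cA u_n^i+b_n\cdot Du_n^i+\ell_n^i|\le\eps_n,\qquad0\le\ell_n^i\le K|Du_n^i|^\alpha+\eps_n,\qquad|b_n|^q\le K\sum_j\ell_n^j.
\]
Suppose that $|Du_n|\le2$ on $Q_{R_n}(0)$ and $|Du_n(0)|=1$. Then a subsequence converges locally uniformly to a non-constant member of $\cS$.
\end{lemma}

\begin{proof}
The functions $b_n$, $\ell_n^i$ and $\cA u_n^i$ are uniformly bounded on $Q_{R_n}(0)$. By Lemma \ref{reg}, along a subsequence $u_n\to u$ and $Du_n\to Du$ locally uniformly. Hence $|Du|\le2$ and $|Du(0)|=1$. We may assume that $b_n$ and $\ell_n^i$ converge weakly-$*$ on compact sets. Since $\cL\chi\in L^1$ for test functions $\chi$, the equation passes to the limit in the sense of distributions. So do the inequalities, because $b\mapsto|b|^q$ is convex.
\end{proof}

\begin{thm}\label{liouville}
Every $u\in\cS$ is constant.
\end{thm}

\begin{proof}
We prove the following statement by descending induction on $k=N,\dots,0$:
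\begin{center}
$(L_k)$\qquad if $u\in\cS$ and $u^1,\dots,u^k$ are constant, then $u$ is constant.
\end{center}
The statement $(L_N)$ is trivial, and $(L_0)$ is the theorem. Assume $(L_k)$ for some $k\ge1$, and let $u\in\cS$ have constant components $u^1,\dots,u^{k-1}$. It suffices to show that $u^k$ is constant. Suppose that it is not.

\medskip
{\bf Step 1} We show that there are $\eta,C_0>0$ such that, for all $X$ and $r$,
\begin{equation}\label{epsreg}
\osc_{Q_r(X)}u^k\le\eta\quad\Longrightarrow\quad|Du(X)|\le C_0/r.
\end{equation}
Otherwise there are $X_n,r_n$ with $\osc_{Q_{r_n}(X_n)}u^k\le1/n$ and $r_n|Du(X_n)|\ge2n$. We use the doubling device of \cite{PQS}. Start from $Y=X_n$. As long as $Q_{n/|Du(Y)|}(Y)$ contains a point $Y'$ with $|Du(Y')|>2|Du(Y)|$, replace $Y$ by $Y'$. Since $Du$ is bounded, this stops at some $Y_n$. The radii involved sum to at most $2n/|Du(X_n)|\le r_n$, so the last cylinder lies in $Q_{r_n}(X_n)$.

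Rescale $u$ at $Y_n$ with $r=1/|Du(Y_n)|$. Lemma \ref{comp}, with $R_n=n$, gives a non-constant member of $\cS$ whose first $k$ components are constant. This contradicts $(L_k)$ and proves \eqref{epsreg}. Note that \eqref{epsreg} holds with the same constants for every rescaling of $u$.

\medskip
{\bf Step 2} Put $z=\sup u^k-u^k$, so that $0\le z\le2M$ and $\inf z=0$. Decrease $\eta$ so that $\eta<\sup z$, and let $\rho=e^{-2}/2$. We construct rescalings $(u_n,z_n)$ of $(u,z)$ and a bounded sequence $(y_n)$ in $\R^d$ such that
\begin{equation}\label{seq}
z_n(0,0)\to0,\qquad z_n(0,y_n)\ge\eta,\qquad|Du_n|\le C_0/\rho\quad\text{on }Q_\rho(0).
\end{equation}

By \eqref{lin} and Lemma \ref{touch}(ii), $\sup z(t,\cdot)$ is non-decreasing in $t$. The closed set $E=\{z\ge\eta\}$ therefore contains points with arbitrarily large times, and
\[
\delta(X)=\min\{r\ge0:\ Q_r(X)\cap E\ne\emptyset\}
\]
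is finite. By \eqref{epsreg}, $|Du|\le C_0/\delta$ outside $E$. By uniform continuity, $\delta\ge\delta_0>0$ on $\Omega=\{z\le\eta/2\}$. Hence
\[
m_\eps=\inf_\Omega\big(z+\eps\log(\delta/\delta_0)\big)
\]
is non-negative and tends to $0$ as $\eps\downarrow0$. Choose a point of $\Omega$ at which the infimum is attained up to $\eps$. Rescale so that this point is the origin and $\delta(0)=1$, and keep the names $u,z,\delta,E,\Omega$. Then $z(0)\le m_\eps+\eps$ and
\begin{equation}\label{ekeland}
z(X)+\eps\log\delta(X)\ge z(0)-\eps\qquad\text{for all }X\in\Omega.
\end{equation}
There is a point $(t_1,y)\in Q_1(0)\cap E$. It follows that $\delta(t,x)\le1+|x|$ for $0\le t\le t_1$.

Let $A>0$, and let $X'=(t',x')$ minimise
\[
z(t,x)+\frac{\eps}{1+A}\big(\jb{x}+A(1-t)\big)\qquad\text{over }[0,t_1]\times\R^d.
\]
Comparison with the origin gives $z(X')+\eps\jb{x'}/(1+A)\le z(0)+\eps$. Thus $z(X')\le m_\eps+2\eps$, and $X'\in\Omega$ for small $\eps$. Now \eqref{ekeland} yields
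\[
\frac{\jb{x'}}{1+A}-2\le\log\delta(X')\le\log(1+|x'|).
\]
So $\delta(X')\ge2\rho$, and $|x'|$ is bounded in terms of $A$ alone.

At $X'$ we have $|Du|\le C_0/(2\rho)$ and $|Dz|\le\eps/(1+A)$. If $t'<t_1$, then \eqref{lin} and Lemma \ref{touch}(i), applied to $-z$, give
\[
A\le\|\cL\jb{\cdot}\|+C\big(C_0/(2\rho)\big)^{\alpha-1}.
\]
Fix $A$ larger than the right-hand side, which does not depend on $\eps$. Then $t'=t_1$. Also $\delta\ge\rho$ on $Q_\rho(X')$. Moving the origin to $X'$ and letting $\eps\downarrow0$ along a sequence, we obtain \eqref{seq}.

\medskip
{\bf Step 3} We show that, for all $X$ and $r$,
\begin{equation}\label{L1sup}
z_n\to0\ \text{ in }L^1(Q_{2r}(X))\quad\Longrightarrow\quad z_n\to0\ \text{ uniformly on }Q_r(X).
\end{equation}
Fix $\lambda>0$ and put $v_n=z_n-\lambda\sum_j(u_n^j+M)$. Then $z_n-2NM\lambda\le v_n\le z_n$. By \eqref{classS} and Young's inequality,
\[
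\cA v_n=-b_n\cdot Dv_n+\ell_n^k+\lambda\sum_j\ell_n^j\ge-|b_n||Dv_n|+\frac\lambda K|b_n|^q\ge-C_\lambda|Dv_n|^\alpha .
\]
Write $X=(t_0,x_0)$ and $t_2=t_0+(2r)^\alpha$. Let $\varphi\in C_c(B_{2r}(x_0))$ be non-negative and equal to $1$ on $B_{3r/2}(x_0)$, and define
\[
\psi_n(t)=\int_t^{t_2}P_{s-t}\big(\varphi z_n(s)\big)\,ds\ge0,\qquad\text{so that}\quad\cA\psi_n=-\varphi z_n .
\]
By \ref{S1}, the kernels $k_s(x)$ and $Dk_s(x)$ are integrable over $(0,t_2)\times\R^d$. The functions $\varphi z_n$ are uniformly bounded and tend to $0$ in $L^1$. Hence $\psi_n\to0$ and $D\psi_n\to0$ uniformly on $[t_0,t_2]\times\R^d$.

Choose smooth non-negative functions $\phi(x)$ and $\theta(t)$ that vanish on $Q_r(X)$, with $\phi=2M$ outside $B_{3r/2}(x_0)$ and $\theta(t_2)=2M$. Fix $\Lambda$ such that
\[
\Lambda\lambda>\|\theta'\|+\|\cL\phi\|+C_\lambda(\|D\phi\|+1)^\alpha .
\]
Suppose that $v_n-\Lambda\psi_n-\phi-\theta\ge\lambda$ somewhere in $[t_0,t_2]\times\R^d$. Then this function attains its maximum at a point where $t<t_2$, $\varphi=1$ and $z_n\ge\lambda$. At that point Lemma \ref{touch}(i) gives
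\[
0\le\theta'+\cL\phi+C_\lambda|D\phi+\Lambda D\psi_n|^\alpha-\Lambda\lambda,
\]
which is false for large $n$. Therefore $\limsup_n\sup_{Q_r(X)}z_n\le(1+2NM)\lambda$. Since $\lambda$ is arbitrary, \eqref{L1sup} follows.

\medskip
{\bf Step 4} We show that, along a subsequence, $z_n\to0$ uniformly on some cylinder $Q_r(0)$. This is a strong maximum principle of the kind proved in \cite{Cio}.

Let $\varphi\in C_c^\infty(B_\rho)$ satisfy $0\le\varphi\le1$ and $\varphi=1$ on $B_{\rho/2}$. On $B_{\rho/2}$ we have $\cA(\varphi z_n)\le\cA z_n$, because $z_n\ge0$. By \eqref{lin}, \eqref{seq} and Lemma \ref{reg}, a subsequence of $\varphi z_n$ converges uniformly on $[0,(\rho/2)^\alpha]\times\R^d$, together with the gradients. The limit $\zeta$ satisfies
\[
\zeta\ge0,\qquad\zeta(0,0)=0,\qquad\cA\zeta\text{ is bounded},\qquad\cA\zeta\le C_1|D\zeta|\quad\text{for }|x|<\rho/2.
\]
Let $\phi\ge0$ be smooth, with $\phi(0)=0$ and $\phi=2$ outside $B_{\rho/4}$. Take $A_1>\|\cL\phi\|+C_1\|D\phi\|$ and $0\le s<\min\{1/A_1,(\rho/2)^\alpha\}$. For $\eps>0$, the minimum of $\zeta+\eps(\phi(x)+A_1(s-t))$ over $[0,s]\times\R^d$ is at most $\eps$, so it is attained where $|x|<\rho/4$. By Lemma \ref{touch}(i) it is attained at $t=s$. Letting $\eps\downarrow0$, we find a zero of $\zeta(s,\cdot)$ in $\overline B_{\rho/4}$.

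At any zero $x\in B_{\rho/2}$ of $\zeta(s,\cdot)$, Lemma \ref{touch}(i) with $\phi=\theta=0$ gives $\int\zeta(s,x+w)\,\nu(dw)=0$. So $\zeta(s,\cdot)$ vanishes on $x+\supp\nu$. Since $\supp\nu$ contains $d$ independent lines, the zero set of $\zeta(s,\cdot)$ is open in $B_{\rho/2}$. It is also closed there, and hence it is all of $B_{\rho/2}$. This proves the claim.

\medskip
{\bf Step 5} Pass to a further subsequence along which $y_n\to y_\infty$. Let $Z$ be the set of all $x\in\R^d$ such that $z_n\to0$ uniformly on $Q_r(0,x)$ for some $r>0$. By Step 4, $0\in Z$. We show that $Z+\supp\nu\subset Z$.

Let $z_n\to0$ uniformly on $Q_{2r}(0,x)$, and let $w\in\supp\nu$. By \eqref{epsreg}, $|Du_n|\le C_0/r$ on $Q_r(0,x)$ for large $n$. By Lemma \ref{reg}, the $Dz_n$ are equicontinuous on $Q_{r/2}(0,x)$, so they tend to $0$ uniformly there. By \eqref{lin}, the same is true of $\cA z_n$. Let $\chi\ge0$ be smooth and positive exactly in the interior of $Q_{r/2}(0,x)$. Testing with $\chi$ gives
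\[
\iint z_n\,(\cL\chi-\partial_t\chi)\,dx'\,dt\to0 .
\]
The part of this integral over $|x'-x|\le2r$ tends to $0$. On the remaining set the weight equals $\int\chi(t,x'+w')\,\nu(dw')\ge0$, and it is positive at interior points of $Q_{r/2}(0,x+w)$. Since the $z_n$ are non-negative and uniformly bounded, they tend to $0$ in $L^1(Q_{r/2}(0,x+w))$. By \eqref{L1sup}, $x+w\in Z$.

It follows that $Z=\R^d$. But $y_\infty\in Z$ contradicts $z_n(0,y_n)\ge\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmBF}]
Let $u$ be a solution on some interval $[t_0,T]$. Its gradient is bounded, so $|\cA u^i|\le2K+B|Du^i|$ for some $B$. Lemma \ref{touch}(ii) gives $|u^i|\le M$. Since $|F|\le C(1+|p|^\alpha)$, we get from \eqref{duhamel} and \ref{S1}
\[
\|Du(t)\|\le\|Dg\|+C(T-t)^{1/q}\Big(1+\sup_{s\ge t}\|Du(s)\|^\alpha\Big).
\]
By continuity, $\|Du(t)\|\le\|Dg\|+1$ for $T-t\le\tau$, where $\tau>0$ depends only on the quantities listed in the theorem.

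Suppose that these quantities do not bound $Du$. Then there are solutions $u_n$, for data with the same bounds, and points $X_n=(t_n,x_n)$ such that
\[
1/r_n:=|Du_n(X_n)|\ge\tfrac12\sup|Du_n|\to\infty .
\]
For large $n$ we have $T-t_n\ge\tau$. The rescalings of $u_n$ at $X_n$ with factor $r_n$ satisfy the assumptions of Lemma \ref{comp}, with $R_n=\tau^{1/\alpha}/r_n$ and $\eps_n=Kr_n^\alpha$. This contradicts Theorem \ref{liouville}. The gradient bound is proved, and Lemma \ref{cut} gives existence and uniqueness.
\end{proof}

\section{A generalisation of the growth condition}\label{sec4}

In this section $S$ is isotropic. We allow faster growth of $F$ and impose one-sided bounds along directions that positively span $\R^N$. For Brownian systems of quadratic growth, a condition of this form is used in \cite{XZ} to bound $u$. Here it also bounds $Du$. The idea of controlling the oscillation of a system through scalar subsolutions goes back at least to Caffarelli \cite{Caf}.

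\begin{assumption}\label{assNag}
There are vectors $a_1,\dots,a_m\in\R^N$ and a continuous non-decreasing function $h:[0,\infty)\to[1,\infty)$ such that:
\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} the $a_k$ span $\R^N$, and $\sum_ka_k=0$;
\item\label{B2} $a_k\cdot F(t,x,y,p)\le h\big(\big|\sum_ia_k^ip_i\big|\big)$ for all $k$ and all $(t,x,y,p)$;
\item\label{B3} $h$ satisfies \eqref{nagumo}.
\end{enumerate}
\end{assumption}

For $N=1$ and $a_{1,2}=\pm1$, condition \ref{B2} says that $|F|\le h(|p|)$. We require neither convexity nor a doubling property of $h$.

\begin{thm}\label{thmNag}
Let $S$ be isotropic. Under Assumption \ref{assNag}, the system \eqref{system} has a unique solution $u$ on $[0,T]$. The norms $\|u\|$ and $\|Du\|$ are bounded in terms of $\nu,h,(a_k),T,\|g\|$ and $\|Dg\|$.
\end{thm}

\begin{proof}
By Lemma \ref{cut}, it suffices to bound a solution $u$ on $[t_0,T]$ independently of $t_0$. Put $v_k=a_k\cdot u$. Then
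\begin{equation}\label{vk}
\sum_kv_k=0,\qquad\cA v_k+h(|Dv_k|)\ge0 .
\end{equation}
Lemma \ref{touch}(ii) gives $v_k\le M:=\max_j\|a_j\cdot g\|+h(1)T$. By \ref{B1}, this bounds $u$. Below, the constants $c,c',C$ depend only on $\nu$ and $m$.

\medskip
{\bf Step 1} We use an $m$-point version of the doubling of variables in \cite{Kru,IL}. For $y=(y_1,\dots,y_m)\in(\R^d)^m$ with mean $\bar y$, let $\rho(y)=(\sum_k|y_k-\bar y|^2)^{1/2}$. Define
\[
e(p)=\sup_{t\in[t_0,T],\,y}\Big(\sum_kv_k(t,y_k)-p\,\rho(y)\Big)\in[0,mM].
\]
Let $p\ge p_0:=1+\sum_k\|Dv_k(T)\|$. The bracket is then non-positive at $t=T$. We claim that $\Delta=e(p)-e(2p)\ge0$ satisfies
\begin{equation}\label{decay}
e(2p)\le C\Delta+C(\Delta/p)^\alpha h(2p).
\end{equation}
We may assume that $e(2p)>0$. For small $\eps>0$ the function
\[
\Phi(t,y)=\sum_kv_k(t,y_k)-2p\,\rho(y)-\eps\jb{y}
\]
attains a positive maximum $\Phi^*$ at some $(t,y)$, and $\Phi^*\to e(2p)$ as $\eps\downarrow0$. At this point $t<T$, $\xi:=\rho(y)>0$ and $|Dv_k(t,y_k)|\le2p+\eps$. Moreover $\Phi^*\le e(p)-p\xi$, so $p\xi\le\Delta+o(1)$.

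We apply Lemma \ref{touch}(i) in $(\R^d)^m$, to the stable process formed by $m$ independent copies of $S$. Its L\'evy measure is the sum of the copies of $\nu$ on the $m$ factors. The function $\rho$ is $1$-Lipschitz and $|D^2\rho|\le C/\rho$. So the upper bound in the lemma is at most
\[
Cp\,\xi^{1-\alpha}+C\eps+m\,h(2p+\eps).
\]
For $x\in B_\xi(\bar y)$, let $y^{k,x}$ be $y$ with $y_k$ replaced by $x$. Since $|x-y_k|\le2\xi$ and $\sum_kv_k(t,x)=0$,
\[
\sum_k\big(\Phi(t,y)-\Phi(t,y^{k,x})\big)\ge\Phi^*-Cp\,\xi .
\]
Each term of this sum is non-negative, and the density of $\nu$ at $x-y_k$ is at least $c\,\xi^{-d-\alpha}$. Hence the integral in the lemma is at least $c\,\xi^{-\alpha}(\Phi^*-Cp\,\xi)$. We obtain $\Phi^*\le Cp\,\xi+C\xi^\alpha(h(2p+\eps)+\eps)$, and \eqref{decay} follows as $\eps\downarrow0$.

\medskip
{\bf Step 2} Put $p_n=2^np_0$, $e_n=e(p_n)$ and $\sigma_n=p_nh(p_n)^{-1/\alpha}$. Then $\sigma_{n+1}\le2\sigma_n$, and $\sum_n\sigma_n=\infty$ by \eqref{nagumo}. Inequality \eqref{decay} gives, with some $c\in(0,1]$,
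\begin{equation}\label{rec}
e_{n-1}-e_n\ge c\min\{e_n,\ \sigma_ne_n^{1/\alpha}\}.
\end{equation}
Fix $\kappa\in(0,1/2]$. We show that there is an $n^*$, independent of $t_0$, such that
\begin{equation}\label{good}
e_n^{1/q}\le\kappa\sigma_{n+1}\qquad\text{for some }n\in\{1,\dots,n^*\}.
\end{equation}
If the inequality fails for $n$, then \eqref{rec} gives $e_{n-1}\ge e_n(1+c\kappa\sigma_{n+1}e_n^{-1/q})$, and the second term in the bracket is at most $1$. Hence $e_{n-1}^{1/q}\ge e_n^{1/q}+c'\kappa\sigma_{n+1}$. If it fails for all $n\le n^*$, summation gives $(mM)^{1/q}\ge c'\kappa\sum_{n=1}^{n^*}\sigma_{n+1}$. This is impossible for large $n^*$.

\medskip
{\bf Step 3} Take $n$ as in \eqref{good}, and put $P=p_{n+1}$. We show that $\max_k\|Dv_k(t)\|<P$ on $[t_0,T]$ if $\kappa$ is small. Otherwise, let $t$ be the largest time at which this maximum equals $P$. By \eqref{vk}, $|\cA v_k|\le m\,h(P)$ on $[t,T]$.

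In the definition of $e_n$, choose $y_k=x$ and all other entries equal to $x'$. This gives $v_k(r,x)-v_k(r,x')\le e_n+p_n|x-x'|$ for all $r$. So $v_k(r)$ differs by at most $e_n$ from the $p_n$-Lipschitz function $\inf_{x'}(v_k(r,x')+p_n|\cdot-x'|)$. Let $s=(\kappa\sigma_{n+1})^q/h(P)$, and apply \eqref{duhamel} between $t$ and $\min\{t+s,T\}$. Using \ref{S1} and $\|Dv_k(T)\|\le p_n$, we get
\[
\|Dv_k(t)\|\le p_n+Ce_ns^{-1/\alpha}+Cs^{1/q}h(P)\le P/2+C\kappa P .
\]
For $\kappa<1/(2C)$ this is a contradiction. Thus $\|Dv_k\|\le p_{n^*+1}$ for all $k$, which bounds $Du$.
\end{proof}

To apply the theorem to games, we call $h\in C^\infty(\R)$ a \emph{regular growth function} if it is even, $h(0)=0$, $h''>0$, and $p\,h''(p)\approx h'(p)$ for $p>0$. Examples are $\jb{p}^\gamma-1$ with $\gamma>1$. Since $p\,h'(p)-h(p)=\int_0^ps\,h''(s)\,ds$, there are $1<\gamma_1\le\gamma_2$ with
\begin{equation}\label{index}
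\gamma_1h(p)\le p\,h'(p)\le\gamma_2h(p),\qquad p>0 .
\end{equation}

\begin{example}\label{exNag}
Let $h$ be a regular growth function satisfying \eqref{nagumo}. Then every Nash system with
\begin{equation}\label{comparable}
K^{-1}h(|p|)-K\le H^i(t,x,p)\le Kh(|p|)+K
\end{equation}
satisfies Assumption \ref{assNag}, with $C(1+h)$ in place of $h$.

To see this, note that \eqref{index} gives $h(2p)\le Ch(p)$ and $h(\eps p)\le\eps^{\gamma_1}h(p)$ for $\eps\in(0,1)$. By convexity, $(1-\eps)\ell^i\ge\eps H^i(p_i)-H^i(\eps p_i)$. Taking $\eps$ small and using \eqref{ell}, we obtain
\[
c\,h(|p_i|)-C\le\ell^i\le C(1+h(|p_i|)).
\]
Convexity also gives $|b|\le C\sum_j(1+h'(|p_j|))$. Put $\Sigma=\sum_jh(|p_j|)$. For every $\eps'>0$ we then have $|b\cdot\xi|\le\eps'\Sigma+C_{\eps'}(1+h(|\xi|))$.

Let $(\mathbf e_i)$ be the standard basis of $\R^N$ and $\mathbf 1=\sum_i\mathbf e_i$. For small $\eps>0$, the vectors $a_i=\mathbf e_i-\eps\mathbf 1$, $i\le N$, and $a_{N+1}=-(1-N\eps)\mathbf 1$ satisfy \ref{B1}. For $i\le N$ and $\xi=p_i-\eps\sum_jp_j$ we have $h(|p_i|)\le Ch(|\xi|)+C\eps^{\gamma_1}\Sigma$. Hence
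\[
a_i\cdot F\le b\cdot\xi+\ell^i-\eps\sum_j\ell^j+C\le(\eps'+C\eps^{\gamma_1}-c\eps)\Sigma+C_{\eps'}(1+h(|\xi|)).
\]
The coefficient of $\Sigma$ is negative if first $\eps$ and then $\eps'$ are chosen small. For $a_{N+1}$ the same estimate holds with the coefficient $\eps'-c(1-N\eps)$. This proves \ref{B2}.
\end{example}

\section{Gradient blow-up and sharpness}\label{sec5}

We call a function of $(t,x,p)$ \emph{spatially smooth} if it is $C^\infty$ in $(x,p)$ and if it and all these derivatives are bounded and Lipschitz on each set $\{|p|\le R\}$.

\begin{thm}\label{thmBlow}
Let $d=1$ and $T=1$, and let $h$ be a regular growth function for which \eqref{nagumo} fails.
\begin{enumerate}[label=(\roman*)]
\item There is a two-player Nash system with $g^i\in C_c^\infty(\R)$ and spatially smooth $f^i,H^i$ that has no solution on $[0,1]$. Its Hamiltonians are even in $p$ and satisfy
\[
H^i(t,x,0)=0,\qquad K^{-1}h''(p)\le\partial_p^2H^i(t,x,p)\le Kh''(p).
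\]
The system has a bounded smooth solution on $(0,1]$, and $|\partial_xu^i(t,0)|\to\infty$ as $t\downarrow0$.
\item The same blow-up occurs for a scalar equation with $g\in C_c^\infty(\R)$ and a spatially smooth $F$ satisfying $|F|\le K(1+h(p))$.
\end{enumerate}
\end{thm}

\begin{proof}
We first construct a front $V$ that becomes vertical at the origin as $t\downarrow0$. We then choose Hamiltonians for which the two players push the state across this front in opposite directions.

\medskip
{\bf Step 1} Near $0$ we have $h(p)\approx p^2$, so $p\mapsto\int_p^\infty h^{-1/\alpha}$ is a decreasing bijection of $(0,\infty)$. Let $\Pi$ be its inverse, and put $\zeta=h(\Pi)^{-1/\alpha}$ and $\sigma=\Pi\zeta$. Then $\Pi(0+)=\infty$ and $\sigma(0+)=0$. From $\Pi'=-1/\zeta$ and \eqref{index} we get
\begin{equation}\label{zeta}
\zeta'=\frac{h'(\Pi)}{\alpha h(\Pi)}\approx\frac1\Pi,\qquad|\zeta''|\le\frac C{\Pi^2\zeta},\qquad-\frac1q\le\sigma'\le C .
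\end{equation}
Note that $2^{1/q}/q<1$ and $(\log\zeta)'\approx1/\sigma$. Therefore
\begin{equation}\label{core}
\sigma(s)\approx\sigma(t)\quad\text{and}\quad\zeta(s)\approx\zeta(t)\qquad\text{for }t\le s\le t+2^{1/q}\sigma(t).
\end{equation}

Let $\chi$ be smooth, even, convex and positive, with $\chi(y)=|y|$ for $|y|\ge1$. For $t\in(0,1]$ put $\delta=\sigma(t)^q$ and $\omega(t,y)=\delta\chi(y/\delta)$, and let $\omega(0,y)=|y|$. Then
\[
\omega\approx|y|+\delta,\qquad|y|\le\omega,\qquad|\omega_y|\le1,\qquad|\omega_{yy}|\le C/\omega,\qquad|\omega_t|\le C\omega^{1/\alpha}.
\]
For $(t,y)\ne(0,0)$ define
\[
s=t+\omega^{1/q},\qquad p=\Pi(s),\qquad r=\omega^{1/\alpha}\zeta(s),\qquad\Xi(t,y)=y\,r/\omega .
\]
By construction, $\omega r^{-\alpha}=h(p)$. We have $rp=\omega^{1/\alpha}\sigma(s)$ and $\sigma(s)\le\sigma(t)+C\omega^{1/q}\le C\omega^{1/q}$. Together with \eqref{core}, this gives
\begin{equation}\label{rp}
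rp\le C\omega\ \text{ everywhere},\qquad rp\approx\omega\ \text{ and }\ r\approx r(t,0)\ \text{ for }|y|\le2\delta .
\end{equation}
The function $\kappa=y\omega_y/\omega$ takes values in $[0,1]$, equals $1$ for $|y|\ge\delta$, and satisfies $|\kappa_y|\le C/\omega$. Also $|s_y|\le\omega^{-1/\alpha}$ and $|s_t|\le C$. Differentiating and using \eqref{zeta} and \eqref{rp}, we find
\[
\Xi_y=\Big(1-\frac\kappa q\Big)\frac r\omega+\frac\kappa q\,\zeta'(s)\approx\frac1p,\qquad
|\Xi_{yy}|\le\frac C{p\,\omega}+\frac C{p^2r}\le\frac C{p^2r},\qquad|\Xi_t|\le\frac{C\omega^{1/\alpha}}p .
\]

With $\Xi(0,0)=0$, each $\Xi(t,\cdot)$ is an odd increasing bijection of $\R$. Let $V(t,\cdot)$ be its inverse, and put $W(t,x)=\omega(t,V(t,x))$. Both functions are continuous on $[0,1]\times\R$ and smooth except at $(0,0)$. From now on $\omega,p,r$ and the derivatives of $\omega$ are evaluated at $y=V(t,x)$. Then $p\to\infty$ as $(t,x)\to(0,0)$, and
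\begin{equation}\label{V}
V_x\approx p,\qquad|V_{xx}|+|W_{xx}|\le C\omega/r^2,\qquad|V_t|+|W_t|\le C\omega^{1/\alpha}.
\end{equation}

\medskip
{\bf Step 2} We claim that
\begin{equation}\label{LV}
|\cL V|+|\cL W|\le Ch(p),\qquad\cL W-\omega_y\cL V\ge c\,h(p).
\end{equation}
The functions $W$ and $r$ increase with $|x|$, while $p$ decreases. Since $V_x\approx p\le C\omega/r$, it follows that
\begin{equation}\label{tail}
|V(t,x')|\le W(t,x')\le C\omega\,(1+|x'-x|/r)\qquad\text{for all }x',
\end{equation}
where $\omega$ and $r$ are taken at $(t,x)$. Let $r_0$ be the value of $r$ at $(t,0)$, with $r_0=0$ if $t=0$. We have $|x|\le r$, with equality when $|V|\ge\delta$. So \eqref{rp} gives $r\approx|x|+r_0$.

Split the integral defining $\cL$ at $|w|=(|x|+r_0)/2$. On the inner part, \eqref{V} and \eqref{tail} bound the second derivatives by $C\omega/r^2$. On the outer part we use \eqref{tail}. Each part is at most $C\omega r^{-\alpha}=Ch(p)$, which is the first claim.

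For the second claim, write $y=V(t,x)$ and $y'=V(t,x+w)$. Then
\[
\cL W-\omega_y\cL V=\int\big(\omega(t,y')-\omega(t,y)-\omega_y(t,y)(y'-y)\big)\,\nu(dw),
\]
and the integrand is non-negative by convexity. By symmetry we may assume that $y\ge0$. If $y\ge\delta$, the integrand is at least $2\omega$ when $y'\le-y$. If $y<\delta$, it is at least $\delta\ge\omega$ when $y'\le-2\delta$. By \eqref{rp}, in both cases these ranges include all $w\le-Cr$. So the integral is at least $c\,\omega r^{-\alpha}$.

\medskip
{\bf Step 3} Let $\varphi\in C_c^\infty(\R)$ be equal to $1$ on $[-1,1]$, and put
\[
u^1=\varphi\,(V-W/2),\qquad u^2=\varphi\,(-V-W/2),\qquad g^i=u^i(1,\cdot).
\]
For $|x|\le1/2$, the cut-off changes $\cL V$ and $\cL W$ only by bounded terms. By \eqref{V}, $\varphi V$ and $\varphi W$ are uniformly Lipschitz in $t$. Since the kernel of $\cL$ is smooth off the diagonal, $\cA(\varphi V)$ and $\cA(\varphi W)$ are spatially smooth outside every neighbourhood of $(0,0)$.

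In a small punctured neighbourhood $\mathcal N$ of $(0,0)$ define
\[
b=-\frac{\cA(\varphi V)}{V_x},\qquad\ell=\frac12\big(\cA(\varphi W)+b\,W_x\big).
\]
There we have
\begin{equation}\label{eqN}
\cA u^i+b\,u^i_x+\ell=0,\qquad i=1,2 .
\end{equation}
Moreover $2\ell=\cL W-\omega_y\cL V+\omega_t+O(1)$. Put $a_1=u^1_x=(1-\omega_y/2)V_x$ and $a_2=-u^2_x=(1+\omega_y/2)V_x$. Since $h(p)\to\infty$ at the origin, \eqref{V} and \eqref{LV} give, for small $\mathcal N$,
\[
a_i\approx p,\qquad\ell\approx h(p),\qquad|b|\le Ch'(p).
\]

\medskip
{\bf Step 4} It remains to fit the Hamiltonians. Let $A_1=\Theta h'(p)$ and $A_2=A_1+b$, and put
\[
\hat A_i=A_i-\eps h'(a_i),\qquad\hat\ell_i=\ell-\eps\big(a_ih'(a_i)-h(a_i)\big),\qquad\hat p_i=\hat\ell_i/\hat A_i .
\]
Choose $\eps>0$ small and then $\Theta$ large. In $\mathcal N$ we then have $\hat\ell_i\approx h(p)$, $\hat A_i\approx h'(p)$, $\hat p_i\approx p$ and $2\hat p_i\le a_i$.

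Let $\varrho$ be a smooth probability density supported in $[1/2,2]$, with mean $1$ and $\varrho(1)>0$. Let $\psi(t,x)\in[0,1]$ be a smooth cut-off that equals $1$ near $(0,0)$ and has compact support in $\mathcal N\cup\{(0,0)\}$. Define $H^i(t,x,\xi)$ to be even in $\xi$, with $H^i(t,x,0)=0$ and
\[
\partial_\xi^2H^i(t,x,\xi)=\eps h''(\xi)+\psi(t,x)\,\frac{\hat A_i}{\hat p_i}\,\varrho\Big(\frac{|\xi|}{\hat p_i}\Big).
\]
The last term lies between $0$ and $Ch''(\xi)$. For bounded $\xi$ it vanishes near $(0,0)$, because $\hat p_i\to\infty$, and we set it to zero at $(0,0)$. So $H^i$ is spatially smooth and has the required bounds.

Where $\psi=1$, integration over $[0,a_i]$ gives $\partial_\xi H^i(a_i)=A_i$ and $a_i\partial_\xi H^i(a_i)-H^i(a_i)=\ell$. Hence the drift in \eqref{bl} equals $A_2-A_1=b$, and both costs equal $\ell$. By \eqref{eqN}, $u$ solves the Nash system near $(0,0)$ with $f^i=0$. Elsewhere we define $f^i$ so that the equations hold. These functions are spatially smooth by Step 3.

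We have $|u^i_x(t,0)|\to\infty$ as $t\downarrow0$. By Lemma \ref{cut}, a solution on $[0,1]$ would coincide with $u$ for $t>0$, so none exists. This proves (i). For (ii), observe that $u^1$ solves the scalar equation with
\[
F(t,x,\xi)=-\cA u^1(t,x)\,\big(1-\psi+\psi\,\varrho(\xi/a_1)/\varrho(1)\big),
\]
where $F(0,0,\xi)=0$. The term containing $\varrho$ is non-zero only if $\xi\approx p$, and $|\cA u^1|\le Ch(p)$ in $\mathcal N$. So $F$ has the stated properties.
\end{proof}

\begin{cor}\label{iff}
Let $d\ge1$, and let $N\ge2$ in (i) and (ii). Call a class of equations globally solvable if each member has a solution on $[0,T]$, for all $T$ and all $g\in\cC^1$. In each class below, $K$ ranges over all positive constants.
\begin{enumerate}[label=(\roman*)]
\item The Nash systems with $|H^i|\le K(1+|p|^\gamma)$ are globally solvable if and only if $\gamma\le\alpha$.
\item Let $S$ be isotropic and $h$ a regular growth function. The Nash systems satisfying \eqref{comparable} are globally solvable if and only if \eqref{nagumo} holds.
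\item Let $S$ be isotropic and $h\ge1$ continuous and non-decreasing. The scalar equations with $|F|\le Kh(|p|)$ are globally solvable if and only if \eqref{nagumo} holds.
\end{enumerate}
\end{cor}

\begin{proof}
Sufficiency follows from Theorem \ref{thmBF} with Remark \ref{remBF}, and from Theorem \ref{thmNag} with Example \ref{exNag}.

For necessity, note that the first coordinate of $S$ is a non-degenerate symmetric $\alpha$-stable process. The examples of Theorem \ref{thmBlow} therefore extend to $\R^d$ as functions of $x_1$, with Hamiltonians $H^i(t,x_1,|p|)$. Any further player is given the Hamiltonian $h(|p|)$ and zero data. This proves (ii). Taking $h(p)=\jb{p}^\gamma-1$ proves (i).

For (iii), suppose that \eqref{nagumo} fails. We need a regular growth function $h_0\le Ch$ for which it also fails. Let $\eps=1/(2q)$ and
\[
\varsigma(p)=\int_1^\infty\frac{h(s)^{-1/\alpha}}{(p/s)^\eps+(s/p)^\eps}\,ds .
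\]
Then $|p\,\varsigma'|\le\eps\varsigma$ and $\int_1^\infty\varsigma(p)\,dp/p<\infty$. Integration over $[p/2,p]$ shows that $\varsigma(p)\ge c\,p\,h(p)^{-1/\alpha}$ for $p\ge2$. Define $h_0$ by $h_0(0)=h_0'(0)=0$ and $h_0''(p)=\jb{p}^{\alpha-2}\varsigma(\jb{p})^{-\alpha}$. Since $\alpha-2-\alpha\eps>-1$, this is a regular growth function, and $h_0(p)\approx(p/\varsigma(p))^\alpha$ for $p\ge1$. So $h_0$ has both required properties.
\end{proof}

\begin{rem}
The choice $h(p)=p^2$ in Theorem \ref{thmBlow} gives blow-up for uniformly convex Hamiltonians of quadratic growth, for every $\alpha\in(1,2)$. The construction uses the dependence of $H^i$ on $(t,x)$. It does not decide whether blow-up occurs for the particular choice $H^i=|p|^2/2$. We also leave open whether the growth $|p|^\alpha$ in Theorem \ref{thmBF} can be exceeded by a logarithmic factor when the Hamiltonians are not comparable or the noise is not isotropic.
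\end{rem}

\appendix
\section{Appendix}\label{app}

\subsection*{Proof of Lemma \ref{reg}}
In the sense of distributions,
\[
\cA(\varphi v)=\varphi\,\cA v+v\,\cL\varphi+\int\big(\varphi(\cdot+w)-\varphi\big)\big(v(\cdot+w)-v\big)\,\nu(dw).
\]
The integrand is at most $C\min\{|w|^2,1\}$, because $Dv$ is bounded near $\supp\varphi$. So $\cA(\varphi v)$ is bounded. Let $0<\vartheta<\alpha-1$. By \ref{S1} and interpolation, $\|P_s\phi\|_{C^{1+\vartheta}}\le Cs^{-(1+\vartheta)/\alpha}\|\phi\|$ for bounded $s$, and this singularity is integrable. Hence \eqref{duhamel} bounds $\varphi v$ in $C^{1+\vartheta}$, uniformly on $[t,t+r^\alpha]$. The same formula then shows that $\varphi v$ is $1/\alpha$-H\"older in time. Interpolation between these two bounds gives the H\"older continuity of $D(\varphi v)$ in time. \qed

\subsection*{Proof of Lemma \ref{touch}}
(i) By \eqref{duhamel}, as $s\downarrow0$,
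\[
\E\big[\Phi(t,x)-\Phi(t+s,x+S_s)\big]\le\E\phi(x+S_s)-\phi(x)+s\,\theta'(t)+s\,G(t,x)+o(s).
\]
Divide by $s$. The random variable on the left is non-negative, so we may multiply it by $\chi(S_s)$, where $\chi\in C_c(\R^d\setminus\{0\})$ and $0\le\chi\le1$. Using \ref{S2} and then letting $\chi\uparrow1$, we see that the lower limit of the left-hand side is at least the integral in the lemma.

On the right, write $\phi$ as the sum of a $C_c^2$ function and a Lipschitz function that vanishes near $x$. By \ref{S2}, $\E[|S_s|;|S_s|>R]\le CsR^{1-\alpha}$. Together with the convergence in \ref{S2}, this gives $s^{-1}(\E\phi(x+S_s)-\phi(x))\to\cL\phi(x)$.

(ii) Take $\phi=\eps\jb{x}$ and $\theta=(K+C\eps)(t_1-t)$, with $C>B+\|\cL\jb{\cdot}\|$. By (i), the maximum of $\Phi$ is attained at $t=t_1$. Now let $\eps\downarrow0$. \qed

\subsection*{Proof of Lemma \ref{cut}}
Replace $y$ and $p$ in $F$ by their projections onto the balls of radius $R+1$. The resulting function $\hat F$ is bounded and globally Lipschitz in $(y,p)$. By the estimates in the proof of Lemma \ref{reg}, the right-hand side of \eqref{duhamel}, with $G=\hat F(\cdot,u,Du)$, maps $C([T-\tau,T];\cC^1)$ into itself. By \ref{S1}, its Lipschitz constant is at most $C(\tau+\tau^{1/q})$. Iterating over intervals of fixed length gives a unique solution $\hat u$ of the truncated system on $[0,T]$. As the radius of truncation is arbitrary, this also proves uniqueness for \eqref{system}.

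On any interval $[t_0,T]$ on which $\|\hat u(t)\|_{\cC^1}\le R+1$, the function $\hat u$ solves \eqref{system}. By assumption, its norm there is at most $R$. Since the norm is continuous in $t$, it never reaches $R+1$. So $\hat u$ solves \eqref{system} on $[0,T]$. \qed

\end{document}
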